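\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Optimal advantage of a many-player entangled state in the Kolkata
restaurant and stadium problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Slater determinant of a filled band solves the Kolkata restaurant and
stadium problems, but so does a seating plan agreed in advance. We give
versions of both problems, with private information, in which the same state
retains its full advantage over every classical strategy, including those with
unlimited shared randomness. With $N$ agents and $N$ restaurants, it feeds a
fraction $1-o(1)$ of the agents, while classical strategies feed at most
$1-1/e+o(1)$. With $NK$ agents and a fixed number $K$ of gates of capacity $N$,
it evacuates everyone with certainty, while classical strategies succeed with
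probability at most $(1+o(1))\sqrt{K/(2\pi N)^{K-1}}$. Both gaps are
asymptotically the largest that the no-signalling principle permits, and both
quantum strategies are Nash equilibria against arbitrary local deviations.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Agents who share limited resources without communicating must somehow avoid
one another. In the Kolkata restaurant problem (KRP) \cite{kpr}, $N$ agents
choosing independently among $N$ one-seat restaurants fill a fraction
$1-1/e\approx0.63$ of them. Yarlagadda \cite{yar} showed that agents sharing
the quantum Hall state at filling factor 1 fill them all. That paper also
introduced the Kolkata stadium problem (KSP), where the same state turns a
vanishing probability of safe evacuation into certainty.

Those comparisons are with independent random choices. Classical agents who
share a random permutation reproduce the quantum statistics exactly. An
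advantage over all classical strategies requires the violation of a Bell
inequality, and hence requires the agents to have private information
\cite{brunner}. The question is then how large such an advantage can be.

Later quantum treatments of the KRP and of conflict avoidance
\cite{sharif,conflict} have no private inputs, and the bound of
Ref.~\onlinecite{bugu} applies to anonymous classical agents. Advantages over
shared randomness are known for a few agents in graph domination and routing
\cite{routing}. The Slater state, also called the supersinglet, violates Bell
inequalities \cite{cabello} and can be self-tested \cite{saha,konderak}. Saha
and Cabello \cite{saha} constructed games that it wins with certainty. Their
four-player examples have classical values $35/36$ and $59/60$, and they expect
the separation in their games to be small in general. Cobucci \emph{et al.}
\cite{cobucci} witness its entanglement depth with trusted measurements. Large
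separations are known for other states and tasks, such as modular-sum games
\cite{boyer} and the two-player Khot--Vishnoi game \cite{kv,brsw}.

Here we determine the largest possible advantage in the two Kolkata problems.
We keep the state, the numbers of agents, the capacities and the figures of
merit of Ref.~\onlinecite{yar}, and take away only the common names of the
destinations. The values $1-1/e$ and $\sqrt{K/(2\pi N)^{K-1}}$, computed there
for random choice, then become asymptotic bounds on \emph{every} classical
strategy. We also show that no choice of private information can give wider
gaps. Our restaurant game adapts the noisy cosets of Khot and Vishnoi and their
hypercontractive analysis \cite{kv,brsw} to $N$ players who must all disagree.
Our stadium analysis combines the magic square \cite{square} with a low-degree
Fourier estimate of the kind used for the hidden matching and
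vector-in-subspace problems \cite{comm}.

\section{Many-particle entangled state}

Let $|0\rangle,\dots,|n-1\rangle$ be the orbitals of a band, such as the
angular momentum states of the lowest Landau level. The filled band is
\begin{equation}
|\Psi_n\rangle=\frac{1}{\sqrt{n!}}\sum_{\pi}{\rm sgn}(\pi)\,
|\pi(0)\rangle\otimes\cdots\otimes|\pi(n-1)\rangle ,
\end{equation}
where $\pi$ runs over all permutations. We regard it as a state of $n$
separately addressable $n$-level systems, one for each agent. Every unitary $U$
satisfies $U^{\otimes n}|\Psi_n\rangle=(\det U)|\Psi_n\rangle$. Hence
\emph{if all agents measure in the same orthonormal basis, whatever it is,
their outcomes form a uniformly random permutation of that basis}.

In the games below, a hidden situation determines a private classical signal
for each agent and the destination to which each of her options leads. In a
\emph{classical} strategy, her choice depends on her identity, her signal and
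shared random variables. In a \emph{quantum} strategy, she makes a
signal-dependent measurement on her part of a shared state of any dimension.
The shared resources are independent of the hidden situation, and all
strategies are measurable functions of the signals. A strategy has
\emph{entanglement depth at most $k$} if it is a mixture of quantum strategies
whose states are products over groups of at most $k$ agents. Classical
strategies have depth 1. All these strategies are \emph{no-signalling}. In
particular, the distribution of an agent's choice, given the hidden situation,
depends only on her own signal.

\section{Quantum solutions to problems with private information}

\subsection{Kolkata restaurant problem}

There are $N\ge3$ agents and $N$ restaurants. Each restaurant serves one of its
visitors, chosen at random. Let $f$ be the expected fraction of agents served,
which equals the expected fraction of restaurants visited.

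Restaurants are recognized only by their signboards, which change daily. A
\emph{pattern} is a vector $z=(z_0,\dots,z_{N-1})$ of unit complex numbers,
taken up to an overall phase. Patterns form a group under componentwise
multiplication. Put
\begin{equation}
|z\rangle=\frac{1}{\sqrt N}\sum_m z_m|m\rangle,\qquad
h_v=\big(e^{2\pi i mv/N}\big)_{m=0}^{N-1}\quad(v=0,\dots,N-1).
\end{equation}
For every $z$, the vectors $|zh_v\rangle$ form an orthonormal basis.

Each day a hidden $z$ is drawn uniformly, and restaurant $v$ displays $zh_v$.
Agent $i$ sees every signboard multiplied by her own hidden distortion $w_i$.
The phases of all components of all the $w_i$ are independent centered
Gaussians of variance $\ln(1/t)$, where $0<t<1$. We call $\epsilon=1-t$ the
noise level. The agent receives the \emph{unordered} list $\{zw_ih_v\}_v$,
picks one entry, and goes to the restaurant from which that entry came.

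Random choice gives $f=1-(1-1/N)^N$, which tends to $1-1/e$. Planning, and even
entanglement within small groups, adds almost nothing.
\emph{Every strategy of entanglement depth at most $k$ satisfies}
\begin{equation}
f\le 1-\frac1e+\frac12\left(\frac kN\right)^{\epsilon/2}.
\label{depth}
\end{equation}
The proof is in Appendix~\ref{appA}. The case $k=1$ is a Bell inequality.

Now let the agents share $|\Psi_N\rangle$. Each measures in the basis
$\{|y\rangle\}$, with $y$ running over her list, and picks the entry obtained.
For $m\ne m'$ the components of a distortion satisfy
$\E\,w_m\bar w_{m'}=t$. Given $z$, the operator that sends her to restaurant
$v$ is therefore
\begin{equation}
\E_w\,|zwh_v\rangle\langle zwh_v|
=t\,|zh_v\rangle\langle zh_v|+\epsilon\,\frac{I}{N}.
\label{depol}
\end{equation}
The distortions are independent, so the destinations are distributed as
follows. All agents measure in the common basis $\{|zh_v\rangle\}$, which seats
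them by a random permutation. Each then moves, independently and with
probability $\epsilon$, to a uniformly random restaurant. A restaurant is empty
when its own agent ends up elsewhere and nobody else arrives. Thus
\begin{equation}
f_\Psi=1-\epsilon\Big(1-\frac1N\Big)\Big(1-\frac{\epsilon}{N}\Big)^{N-1}
\ge 1-\epsilon e^{-\epsilon}.
\label{fq}
\end{equation}
\emph{For $\epsilon=2\ln\ln N/\ln N$, Eqs.~(\ref{depth}) and (\ref{fq}) give}
\begin{equation}
f_\Psi\ge1-\frac{2\ln\ln N}{\ln N},\qquad
f_{\rm classical}\le1-\frac1e+\frac{1}{2\ln N}.
\label{mainR}
\end{equation}

The limits $1$ and $1-1/e$ cannot be moved further apart.
\emph{Whatever the private information, a no-signalling strategy of value $f$
yields a classical strategy of value at least $(1-1/e)f$.} This follows from
the standard correlation-gap argument \cite{gap}. Let each classical agent
independently sample her choice from her marginal in the given strategy, which
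she can do from her signal alone. Fix the hidden situation, let $x_{iv}$ be the
probability that agent $i$ reaches $v$, and put $M=\sum_ix_{iv}$. The given
strategy fills $v$ with probability at most $\min(1,M)$. The classical one
fills it with probability
\begin{equation}
1-\prod_i(1-x_{iv})\ge1-e^{-M}\ge(1-1/e)\min(1,M).
\end{equation}
Hence the supremum of the ratio of the quantum to the classical optimum, over
all $N$ and all forms of private information, is exactly $e/(e-1)$.

The entanglement responsible for this gain must involve many players. By
Eq.~(\ref{depth}), a value $f\ge1-1/e+\gamma$ with $\gamma>0$ requires
\begin{equation}
k\ge(2\gamma)^{2/\epsilon}N ,
\end{equation}
with no assumption on the measuring devices. Fix $\epsilon$, and suppose that
each particle of $|\Psi_N\rangle$ independently survives with probability
$\lambda>0$ and is otherwise replaced by white noise. Then Eq.~(\ref{fq}) holds
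with $\epsilon'=1-\lambda t<1$ in place of $\epsilon$, so we may take
$\gamma=e^{-1}-\epsilon'e^{-\epsilon'}>0$. Thus \emph{the game certifies an
entanglement depth proportional to $N$ under any fixed amount of local
depolarization short of total}.

Finally, \emph{the Slater strategy is a Nash equilibrium for every $N$ and
$\epsilon$, and it exactly minimizes the mean crowding among all quantum
strategies} (see Appendix~\ref{appB}).

\subsection{Kolkata stadium problem}

There are $n=NK$ agents and $K\ge2$ gates, each of capacity $N$. Everyone
escapes precisely when each gate receives $N$ agents. Let $P$ be the
probability of this event. We keep $K$ fixed and let $N\to\infty$. Random
choice gives
\begin{equation}
P_0=\frac{n!}{(N!)^KK^n}=(1+o(1))\sqrt{\frac{K}{(2\pi N)^{K-1}}}.
\end{equation}

In our version each agent faces $n$ corridors. Exactly $N$ of them lead to each
gate, but she is not told which. The hidden layout $W=(W_v)_{v\in\mathbb Z_K}$
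is a uniformly (Haar) random decomposition of $\mathbb C^n$ into $K$ orthogonal
subspaces of dimension $N$. Independently for each agent $i$, a uniformly
random orthonormal basis is drawn in every $W_v$. The resulting $n$ vectors are
shuffled into an ordered basis $B_i$ of $\mathbb C^n$, whose classical
description is her signal. Each vector is the sign on one corridor, and a
corridor whose sign lies in $W_v$ leads to gate $v$.

\emph{Uniformly over all classical strategies,}
\begin{equation}
P_{\rm classical}\le(1+o(1))P_0 .
\label{mainS}
\end{equation}
\emph{This holds even if a steward who knows $W$, but not the $B_i$, broadcasts
a message of $\lfloor L\rfloor$ bits, where $L=n^{1/9}$.}

The reason is that no agent can steer away from a gate. Consider any rule that
selects one vector from each ordered basis. Let $x_v(W)$ be the probability,
given $W$, that it leads to gate $v$. In Appendix~\ref{appC} we prove that, for
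$0<\delta<1/2$ and $n\ge n_0(K,\delta)$, every rule and every gate satisfy
\begin{equation}
{\rm Prob}_W\Big[x_v(W)<\frac{1-\delta}{K}\Big]\le e^{-L}.
\label{bias}
\end{equation}

To deduce Eq.~(\ref{mainS}), fix all the random variables used by the agents
and the steward. Each agent then has one rule for each message. Outside a set
of layouts of probability at most $nK2^Le^{-L}$, all these rules reach every
gate with probability at least $(1-\delta)/K$. Fix a layout outside that set.
The message is now fixed, and the agents' gates are independent. Each agent's
gate can be generated by choosing uniformly with probability $1-\delta$, and
from some other distribution otherwise. By Hoeffding's inequality, the number
$n'$ of uniform choosers is at least $(1-2\delta)n$, except with probability
$e^{-2\delta^2n}$.

Condition on who the uniform choosers are and on the gates of the others. For
everyone to escape, the uniform choosers must produce one prescribed set of
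occupation numbers. The most even occupation is the most likely, and by
Stirling's formula its probability is
$(1+o(1))K^{K/2}(2\pi n')^{-(K-1)/2}$. Therefore
\begin{equation}
P_{\rm classical}\le(1+o(1))(1-2\delta)^{-(K-1)/2}P_0
+nK(2/e)^L+e^{-2\delta^2n}.
\end{equation}
The last two terms are $o(P_0)$ and $\delta$ is arbitrary, which proves
Eq.~(\ref{mainS}).

Now let the agents share $|\Psi_n\rangle$, with no steward. Agent $i$ measures
in the basis $B_i$ and takes the corridor obtained. The operator that sends her
to gate $v$ is the projector onto $W_v$, whatever $B_i$ may be. The gates are
therefore distributed as if all agents had measured in one common basis adapted
to $W$. Exactly $N$ agents reach each gate, so
\begin{equation}
P_\Psi=1\quad\text{for all }N\text{ and }K .
\end{equation}
Every agent escapes with certainty, so this is a Nash equilibrium with the
highest possible payoff for each of them.

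This gap too is optimal. \emph{Whatever the private information, if some
no-signalling strategy has $P=1$, then some classical strategy has $P\ge P_0$.}
Again let the agents sample independently from their marginals. For almost
every hidden situation, $\sum_vx_{iv}=1$ and $\sum_ix_{iv}=N$. Form an
$n\times n$ matrix $Y$ by repeating each column $(x_{iv}/N)_i$ a total of $N$
times. It is doubly stochastic, so ${\rm per}\,Y\ge n!/n^n$ by the
Egorychev--Falikman theorem \cite{vdw}. The independent agents all escape with
probability $N^n(N!)^{-K}\,{\rm per}\,Y\ge P_0$.

\section{Conclusions}

When the agents lack common names for their destinations, the filled band
achieves a coordination that no classical plan can imitate. In the KRP the
comparison is $1-o(1)$ against $1-1/e+o(1)$. In the KSP it is exactly $1$
against $(1+o(1))P_0$. Neither gap could be widened asymptotically by another
state, by other private information, or by no-signalling correlations beyond
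quantum theory.

The signals were designed to exhibit these extremes, and we do not claim that
they arise in everyday allocation problems. Nor do we address how to distribute
the particles of a Hall sample among distant agents. The convergence in
Eq.~(\ref{mainR}) is only logarithmic. We leave open whether another version of
the KRP allows $f_\Psi=1$ exactly while keeping the classical value near
$1-1/e$.

\appendix
\section{}\label{appA}

Here we prove Eq.~(\ref{depth}). A pattern $y$ determines the list
$\{yh_v\}_v$ that contains it. The measurements of agent $i$ are thus described
by operators $A_i(y)\ge0$, one for picking each $y$, with
$\sum_vA_i(yh_v)=I$. Averaging over uniform $y$ gives $\E A_i=I/N$.

Define $(T\phi)(z)=\E_w\phi(zw)$ and $X_i=TA_i$. Then $0\le X_i(z)\le I$ and
$\E X_i=I/N$, and operators of different agents commute. Given $z$, the
operator $X_i(zh_v)$ sends agent $i$ to restaurant $v$. Since $zh_v$ is uniform
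for each $v$,
\begin{equation}
1-f=\E_z\Big\langle\prod_i\big(I-X_i(z)\big)\Big\rangle .
\label{empty}
\end{equation}

The operator $T$ multiplies the Fourier mode $\prod_mz_m^{s_m}$,
$s\in\mathbb Z^N$, by $t^{|s|^2/2}$. Weissler's theorem \cite{weissler} states
that the heat operator on the circle, with multipliers $e^{-\tau s^2}$, is a
contraction from $L^2$ to $L^q$ ($q\ge2$) when $e^{-2\tau}\le1/(q-1)$. This
extends to products of circles by the usual tensorization. Hence
\begin{equation}
\|T\phi\|_q\le\|\phi\|_2,\qquad q=1+1/t .
\label{hyper}
\end{equation}

By linearity we may assume that the state $\psi$ is a product of pure states
over groups $g$ of size $|g|\le k$. Define the functions of $z$
\begin{equation}
M_g=\sum_{i\in g}\langle X_i\rangle,\qquad
V_g=\sum_{i\in g}\langle X_i^2\rangle,\qquad
R_g=\Big\langle\prod_{i\in g}(I-X_i)\Big\rangle .
\end{equation}
We use two elementary facts. First, $1-x\ge e^{-x}-x^2/2$ for $x\ge0$. Second,
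if $a_j,b_j\in[0,1]$ and $a_j\ge b_j-d_j$ with $d_j\ge0$, then
$\prod a_j\ge\prod b_j-\sum d_j$. (Replace $a_j$ by $\min(a_j,b_j)$ and
telescope.) Applying both to the joint spectrum of the $X_i$, and then using
Jensen's inequality, we get
\begin{equation}
R_g\ge\big\langle e^{-\sum_{i\in g}X_i}\big\rangle-V_g/2\ge e^{-M_g}-V_g/2 .
\end{equation}
We also have $R_g\ge1-M_g\ge e^{-M_g}-M_g^2/2$. The quantum expectation in
Eq.~(\ref{empty}) equals $\prod_gR_g$, and $\E\sum_gM_g=1$. The second fact and
Jensen's inequality now give
\begin{equation}
1-f\ge\frac1e-\frac12\sum_g\E\min(V_g,M_g^2).
\label{minVM}
\end{equation}

To bound the last term, put $\phi_i(y)=\|A_i(y)\psi\|$. Since $A_i^2\le A_i$,
we have $\|\phi_i\|_2^2\le1/N$. The triangle inequality gives
$\langle X_i^2\rangle^{1/2}=\|X_i\psi\|\le T\phi_i$. By Eq.~(\ref{hyper}),
$\|\langle X_i^2\rangle\|_{q/2}\le1/N$, and so $\|V_g\|_{q/2}\le|g|/N$. Also
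$\E M_g=|g|/N$. Because
\begin{equation}
\min(V_g,M_g^2)\le V_g^{(1+t)/2}M_g^{1-t}=\big(V_g^{q/2}\big)^tM_g^{1-t},
\end{equation}
H\"older's inequality yields
\begin{equation}
\E\min(V_g,M_g^2)\le\Big(\frac{|g|}{N}\Big)^{(1+t)/2+1-t}
\le\frac{|g|}{N}\Big(\frac kN\Big)^{\epsilon/2}.
\end{equation}
Summing over the groups in Eq.~(\ref{minVM}) proves Eq.~(\ref{depth}).

When $N$ is a power of two, the game can be made finite. Restrict the phases to
$\pm1$, take the $h_v$ to be the rows of the Sylvester--Hadamard matrix, and
let a distortion flip each sign with probability $(1-\sqrt t)/2$. Then
Eq.~(\ref{hyper}) is the Bonami--Beckner inequality \cite{odonnell}, and all
our restaurant results hold with the same proofs.

\section{}\label{appB}

Let an agent's payoff $\$(j)$ be any non-increasing function of the number $j$
of other agents at her restaurant. The KRP has $\$(j)=1/(j+1)$. Suppose that
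agents $2,\dots,N$ follow the Slater strategy, while agent 1 uses arbitrary
operators $A(y)$ on her particle. This covers all local operations, including
those with ancillas.

By Eq.~(\ref{depol}), we may treat the others as measuring in the basis
$\{|zh_v\rangle\}$ and then moving at random with probability $\epsilon$. Their
measurements leave one uniformly random restaurant $v^*$ unassigned, and leave
the particle of agent 1 in the state $|zh_{v^*}\rangle$. The number of others
who end at $v^*$ is a sum of $N-1$ independent indicators of mean $\epsilon/N$.
At any other restaurant, one of these means is raised to $t+\epsilon/N$. Her
expected payoff is therefore $\alpha+\beta p$, where $p$ is her probability of
going to $v^*$, and $\alpha$ and $\beta\ge0$ do not depend on her strategy.

The entry $y=zw_1h_{v^*}$ of her list is uniform and independent of $w_1$, and
$\bar w_1$ has the same law as $w_1$. Hence
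\begin{equation}
p=\E_y{\rm Tr}\Big[A(y)\Big(t|y\rangle\langle y|+\epsilon\frac IN\Big)\Big]
\le t+\frac\epsilon N ,
\end{equation}
where we used $A(y)\le I$ and $\E A=I/N$. The prescribed choice
$A(y)=|y\rangle\langle y|$ attains the bound, so the Slater strategy is a Nash
equilibrium.

Next, let $C$ be the mean crowding, that is, the expectation of $j$ averaged
over the agents. For any quantum strategy, with a state $\psi$ that we may take
to be pure,
\begin{equation}
C=\E_z\sum_{i\ne i'}\langle X_iX_{i'}\rangle
=\E_z\Big\langle\Big(\sum_iX_i\Big)^2\Big\rangle-\sum_i\E_z\|X_i\psi\|^2 .
\end{equation}
The first term on the right is at least $(\E_z\sum_i\langle X_i\rangle)^2=1$.
The vector-valued function $A_i(y)\psi$ has mean $\psi/N$ and mean square norm
at most $1/N$. It does not depend on the overall phase of $y$, so its Fourier
modes obey $\sum_ms_m=0$. Every nonconstant mode thus has $|s|^2\ge2$, and $T$
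multiplies it by at most $t$. Parseval's identity gives
$\E_z\|X_i\psi\|^2\le N^{-2}+t^2(N^{-1}-N^{-2})$, whence
\begin{equation}
C\ge(1-t^2)\Big(1-\frac1N\Big).
\label{crowd}
\end{equation}

In the Slater strategy, two given agents can meet only if at least one of them
moves. This has probability $1-t^2$, and they then meet with probability $1/N$.
So Eq.~(\ref{crowd}) holds with equality. For the queueing payoff $\$(j)=-j$,
this equilibrium therefore has the highest total payoff of all quantum
strategies. For $\$(j)=1/(j+1)$ we claim only what Eq.~(\ref{fq}) shows, namely
that its mean payoff is within $\epsilon$ of the maximum.

\section{}\label{appC}

Here we prove Eq.~(\ref{bias}). Implied constants depend only on $K$ and
$\delta$. Suppose that, for some rule $a(B)\in\{1,\dots,n\}$ and some gate $v$,
the set $S$ of layouts with $x_v(W)<(1-\delta)/K$ has probability greater than
$e^{-L}$. We derive a contradiction for large $n$.

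Draw a Haar-random ordered basis $B=(b_1,\dots,b_n)$ and independent uniform
labels $\sigma_1,\dots,\sigma_n\in\mathbb Z_K$. Let $W(B,\sigma)$ be the
decomposition with $W_u={\rm span}\{b_a:\sigma_a=u\}$. Each label occurs $N$
times with probability $P_0$, which exceeds $e^{-L}$ for large $n$. Conditioned
on this event, $(W,B)$ has the law of the layout and one agent's signal. Put
\begin{equation}
r(B)={\rm Prob}_\sigma[W(B,\sigma)\in S],\qquad \mu=\E\,r(B)>e^{-2L}.
\end{equation}
When $r(B)>0$, let $\nu_B$ be the law of $\sigma$ conditioned on
$W(B,\sigma)\in S$. The terms skewed, marked and exceptional, defined below,
apply only to such bases. By the definition of $S$,
\begin{equation}
\E\big[r(B)\,\nu_B(\sigma_{a(B)}=v)\big]<\mu(1-\delta)/K .
\label{contra}
\end{equation}
Call an index $a$ \emph{skewed} in $B$ if
$\nu_B(\sigma_a=v)<(1-\delta/2)/K$. We shall show that
\begin{equation}
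\E\big[r(B)\,\mathbf 1(\text{some index is skewed})\big]=O(n^{-1/9})\,\mu .
\label{goal}
\end{equation}
The left side of Eq.~(\ref{contra}) is then at least
$(1-o(1))\mu(1-\delta/2)/K$, which is the required contradiction.

\emph{Few indices carry information.} For $s\in\mathbb Z_K^n$ put
$\chi_s(\sigma)=e^{2\pi i s\cdot\sigma/K}$ and
$\hat\nu_B(s)=\E_{\nu_B}\bar\chi_s$. Set $\eta=\delta/30$ and
$\kappa=\eta/K^4$. Call an index \emph{marked} if it lies in the support of
some $s$ with $|{\rm supp}\,s|\le4$ and $|\hat\nu_B(s)|\ge\kappa$. A skewed
index $a$ is marked. Indeed, $|K\nu_B(\sigma_a=v)-1|>\delta/2$, so one of the
$K-1$ coefficients with support $\{a\}$ exceeds $\delta/(2K)$ in modulus.

Let
\begin{equation}
Q=\sum_{|{\rm supp}\,s|\le4}\hat\nu_B(s)\chi_s,\qquad
\Lambda=\|Q\|_2^2=\sum_{|{\rm supp}\,s|\le4}|\hat\nu_B(s)|^2 ,
\end{equation}
with norms taken under the uniform measure. The hypercontractive inequality for
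product spaces states that a sum $Q$ of functions, each depending on at most
four coordinates of $\mathbb Z_K^n$, obeys $\|Q\|_q\le(Kq)^2\|Q\|_2$ for
$q\ge2$ (Ref.~\onlinecite{odonnell}, Chap.~10, applied to the real and
imaginary parts). The density of $\nu_B$ is at most $1/r(B)$, so
\begin{equation}
\Lambda=\E_{\nu_B}Q\le r(B)^{-1/q}\|Q\|_q\le r(B)^{-1/q}(Kq)^2\sqrt\Lambda .
\end{equation}
If $r(B)\ge e^{-3L}$, the choice $q=3L$ gives $\Lambda\le e^2(3KL)^4$. At most
$4\Lambda/\kappa^2=O(L^4)$ indices are then marked.

Call $B$ \emph{exceptional} if at least two of the indices $1,2,3,4$ are
marked. Reordering a basis preserves the Haar measure and $r(B)$, and permutes
the marks. Consequently
\begin{equation}
\E\big[r(B)\,\mathbf 1(B\text{ is exceptional})\big]
\le O(L^8/n^2)\,\mu+e^{-3L}=O(L^8/n^2)\,\mu .
\label{exc}
\end{equation}

\emph{A skewed index forces an exceptional basis.} Identify $b_1,\dots,b_4$
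with the computational basis of two qubits. On their span $F$, consider the
Mermin--Peres square \cite{square} of Pauli observables
\begin{equation}
\begin{array}{ccc}
Z\otimes I&\ I\otimes Z\ &Z\otimes Z\\
I\otimes X&\ X\otimes I\ &X\otimes X\\
Z\otimes X&\ X\otimes Z\ &Y\otimes Y
\end{array}
\end{equation}
The observables on each of its six lines (rows and columns) commute. Their
product is $I$, except in the last column, where it is $-I$. No assignment of
values $\pm1$ to the nine observables respects all six products.

For $\ell=1,\dots,6$, obtain $B_\ell$ from $B$ by replacing $b_1,\dots,b_4$
with a joint eigenbasis of line $\ell$, using a fixed $4\times4$ unitary. Take
$B_1=B$ for the first row. Each $B_\ell$ is Haar distributed. Write
$r_\ell=r(B_\ell)$. We claim that \emph{if index 1 is skewed in $B$, then some
$B_\ell$ is exceptional and has $r_\ell\ge r_1/(2K^3)$}.

The claim implies
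\begin{equation}
r_1\mathbf 1(\text{index 1 is skewed in }B)
\le2K^3\sum_{\ell=1}^6r_\ell\,\mathbf 1(B_\ell\text{ is exceptional}).
\end{equation}
By Eq.~(\ref{exc}), the left side has expectation $O(L^8/n^2)\mu$. The same
holds for each of the $n$ indices by symmetry. Since $L^8/n=n^{-1/9}$, a union
bound gives Eq.~(\ref{goal}).

It remains to prove the claim. If $B$ is exceptional we take $\ell=1$, so
assume that it is not. For an orthogonal decomposition
$D=(D_u)_{u\in\mathbb Z_K}$ of $F$, let $G(D)$ be the probability, over uniform
$\sigma_5,\dots,\sigma_n$, that the subspaces
$D_u\oplus{\rm span}\{b_a:a\ge5,\ \sigma_a=u\}$ form a layout in $S$. This
number does not depend on any choice of basis in $F$. Let $D_\ell(\tau)$ be the
decomposition obtained by giving the labels $\tau\in\mathbb Z_K^4$ to the first
four vectors of $B_\ell$. Then $r_\ell=K^{-4}\sum_\tau G(D_\ell(\tau))$, and
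for $r_\ell>0$ Fourier inversion gives
\begin{equation}
G(D_\ell(\tau))=r_\ell\sum_{{\rm supp}\,s\subseteq\{1,2,3,4\}}
\hat\nu_{B_\ell}(s)\chi_s(\tau).
\end{equation}

Whenever $r_\ell>0$ and $B_\ell$ is not exceptional, choose
$a_\ell\in\{1,2,3,4\}$ so that the other three indices are unmarked.
Necessarily $a_1=1$. Each coefficient in the sum whose support is not contained
in $\{a_\ell\}$ has modulus below $\kappa$. Hence
\begin{equation}
\big|G(D_\ell(\tau))-\varphi_\ell(\tau_{a_\ell})\big|\le\eta r_\ell,\qquad
\varphi_\ell(u)=r_\ell K\,\nu_{B_\ell}(\sigma_{a_\ell}=u).
\label{dict}
\end{equation}
The mean of $\varphi_\ell(u)$ over $u$ is $r_\ell$.

The decomposition $D_\ell(u,u,u,u)$ gives all of $F$ to gate $u$, so it is the
same for every $\ell$. Let $\Gamma(u)$ be its value of $G$, and let
$\bar\Gamma$ be the mean over $u$. Equation~(\ref{dict}) for $\ell=1$ gives
$|\bar\Gamma-r_1|\le\eta r_1$. Therefore
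$r_\ell\ge K^{-3}\bar\Gamma\ge r_1/(2K^3)$ for all six bases, and we need only
show that one of them is exceptional.

Suppose that none is. Then $|\bar\Gamma-r_\ell|\le\eta r_\ell$ for every
$\ell$, so $r_\ell\le3r_1$. Applying Eq.~(\ref{dict}) to $\tau$ and to the
constant labelling with value $\tau_{a_\ell}$, we find
\begin{equation}
\big|G(D_\ell(\tau))-\Gamma(\tau_{a_\ell})\big|\le6\eta r_1
\quad\text{for all }\ell\text{ and }\tau .
\label{close}
\end{equation}
Since index 1 is skewed, $\varphi_1(v)<(1-15\eta)r_1$. Some other gate $v'$ has
$\varphi_1(v')\ge r_1$. By Eq.~(\ref{dict}),
\begin{equation}
\Gamma(v')-\Gamma(v)>13\eta r_1 .
\label{far}
\end{equation}

For an observable $O$ of the square, let $D^O$ give its $+1$ eigenspace to gate
$v$ and its $-1$ eigenspace to gate $v'$. For each of the two lines $\ell$
through $O$, this decomposition has the form $D_\ell(\tau)$. By
Eq.~(\ref{close}), $G(D^O)$ lies within $6\eta r_1$ of $\Gamma(v)$ if $O$ has
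eigenvalue $+1$ on the $a_\ell$th vector of $B_\ell$. It lies within
$6\eta r_1$ of $\Gamma(v')$ if that eigenvalue is $-1$. By Eq.~(\ref{far}),
these alternatives exclude each other. The row and the column through $O$
therefore give it the same eigenvalue. These nine eigenvalues respect all six
products, which is impossible. This proves the claim, and with it
Eq.~(\ref{bias}).

\end{document}
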